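\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lms}{\longmapsto}

\begin{document}

\title{Exponential complexes, conjugated differentials, and period morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
We give a short proof of Goncharov's theorem on the {\it period morphism}, which maps the cobar
complex of the Hopf algebra of framed Hodge-Tate variations to the exponential complex.

The proof conjugates the differential $\partial$ of the exponential complex by the period matrix $M$:
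$$
\nabla\xi=\partial(\xi M)\,M^{-1}.
$$
The off-diagonal entries of $\nabla$ define an action of the cobar algebra, and the period morphism
is $w\mapsto 1\cdot w$. It commutes with the differentials because $\nabla^2=0$.
The same construction gives an action on the de Rham complex. There, by Griffiths transversality,
elements of weight at least two act by zero. This is the vanishing that lifts the period morphism
to the rational Deligne complex.
\end{abstract}

\section{Introduction, definitions, and the main theorem}

\subsection{A motivation: the dilogarithm}

Let $z$ be a holomorphic function omitting the values $0$ and $1$. The following section of
$\cO^*\otimes\cO$ goes back to Bloch \cite{B78}:
\begin{equation}\label{bloch}
\exp\Bigl(-\frac{{\rm Li}_2(z)}{2\pi i}\Bigr)\otimes 2\pi i\;-\;z\otimes\log(1-z).
\end{equation}
It has three properties.
\begin{itemize}
\item It is unchanged by analytic continuation along a loop.
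\item The map $u\otimes b\mapsto u\otimes e^b$ sends it to $-z\otimes(1-z)$. Up to sign, this is
the reduced coproduct of the Hodge-Tate variation attached to ${\rm Li}_2(z)$.
\item The map $u\otimes b\mapsto b\,d\log u$ sends it to zero.
\end{itemize}

Goncharov's {\it big period map} \cite{G96} extends (\ref{bloch}) to all framed Hodge-Tate
structures. His {\it period morphism} \cite{G15} extends it further, to the whole cobar complex.
It is the transcendental ingredient in his approach to explicit regulators and Chern classes in
rational Deligne cohomology. We show that the three properties, in all weights and degrees,
can be read off from one operator.

\subsection{Exponential complexes}

Throughout, $X$ is a complex manifold, $\cO$ is its sheaf of holomorphic functions, and
$(\Omega^\bullet,d)$ is its holomorphic de Rham complex. Put
$\cO^*_\Q:=\cO^*\otimes_{\mathbb Z}\Q$. Unmarked tensor products are over $\Q$, and
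$\cO(m):=\cO\otimes(2\pi i\Q)^{\otimes m}$.

\begin{definition}[\cite{G15}]
The exponential complex $\Q^\bullet_{\bf E}(n)$, $n\geq 1$, has the following terms in degrees
$0,\dots,n$:
$$
\cO(n-1)\lra\cO^*_\Q\otimes\cO(n-2)\lra\dots\lra(\cO^*_\Q)^{\otimes(n-1)}\otimes\cO
\lra(\cO^*_\Q)^{\otimes n}.
$$
Its differential applies $\exp$ to the factor $\cO$, and regards the next factor $2\pi i$,
if there is one, as a section of $\cO$.
\end{definition}

There is a map of complexes $\Omega_n:\Q^\bullet_{\bf E}(n)\to\Omega^\bullet$, with components
\begin{align*}
\Omega_n^k\bigl(u_1\otimes\dots\otimes u_k\otimes b\otimes(2\pi i)^{\otimes(n-k-1)}\bigr)
&:=(2\pi i)^{n-k-1}\,b\;d\log u_k\wedge\dots\wedge d\log u_1,\quad k<n,\\
\Omega_n^n(u_1\otimes\dots\otimes u_n)&:=d\log u_n\wedge\dots\wedge d\log u_1.
\end{align*}

\subsection{Period morphisms}

Let $\cH_*=\bigoplus_{m\geq0}\cH_m$ be the sheaf of Hopf algebras of framed variations of
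$\Q$-Hodge-Tate structures on $X$, and let $\Delta'$ be its reduced coproduct. We call $m$ the weight.
Section \ref{background} recalls these notions, the identification $\cH_1=\cO^*_\Q$, and the
big period map.

The reduced cobar complex is the tensor algebra $T:=\bigoplus_{k\geq0}\cH_{>0}^{\otimes k}$,
with $\cH_{>0}^{\otimes k}$ in degree $k$, and with the differential
$$
\delta(h_1\otimes\dots\otimes h_k):=\sum_{j=1}^k(-1)^{k+1-j}\,
h_1\otimes\dots\otimes\Delta'h_j\otimes\dots\otimes h_k.
$$
Equivalently,
\begin{equation}\label{cobar}
\delta(1)=0,\qquad \delta(w\otimes h)=-\delta w\otimes h-w\otimes\Delta'h
\qquad(w\in T,\ h\in\cH_{>0}).
\end{equation}
For $n\geq1$, its part $\cH^\bullet(n)$ of total weight $n$ lives in degrees $1,\dots,n$.

\begin{theorem}[{Goncharov \cite[Theorem 1.4]{G15}}]\label{main}
For every $n\geq1$ there is a canonical morphism of complexes of sheaves
$P_n:\cH^\bullet(n)\to\Q^\bullet_{\bf E}(n)$:
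$$
\begin{array}{ccccccc}
&&\cH_n&\stackrel{\delta}{\to}&(\cH_{>0}^{\otimes2})_n&
\stackrel{\delta}{\to}\dots\stackrel{\delta}{\to}&\cH_1^{\otimes n}\\[2mm]
&&\downarrow P_n^1&&\downarrow P_n^2&&\downarrow P_n^n\\[2mm]
\cO(n-1)&\to&\cO^*_\Q\otimes\cO(n-2)&\to&(\cO^*_\Q)^{\otimes2}\otimes\cO(n-3)&
\to\dots\to&(\cO^*_\Q)^{\otimes n}
\end{array}
$$
such that:
\begin{enumerate}
\item $P_n^n$ is the identity of $\cH_1^{\otimes n}=(\cO^*_\Q)^{\otimes n}$.
\item $P_n^1$ is the big period map.
\item $\Omega_n^k\circ P_n^k=0$ for all $k<n$.
\end{enumerate}
\end{theorem}

\paragraph{Remark on signs.}
In \cite{G15} the signs in $\delta$ are counted from the left, and signs depending on $k$ are put
in front of the maps $P_n^k$ during the proof. We count from the right, and then no such correction
is needed. Multiplication by $(-1)^{(k-1)(k-2)/2}$ in degree $k$ identifies the two cobar complexes.
Our $\Omega_n^k$ also differs from the one in \cite{G15} by a sign depending only on $k$, which
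does not affect property 3.

\paragraph{Passing to the Deligne complex.}
Rational Deligne cohomology is computed in \cite{G15} by the {\it exponential Deligne complex}
$$
\Gamma_{\mathcal D}(n):={\rm Cone}\bigl(\Q^\bullet_{\bf E}(n)\oplus\Omega^{\geq n}
\lra\Omega^\bullet\bigr)[-1],\qquad (x,\eta)\lms\Omega_n(x)+\eta.
$$

\begin{corollary}[{\cite[Theorem 1.5]{G15}}]
The triple $(P_n,\,-\Omega_nP_n,\,0)$ is a morphism of complexes
$\cH^\bullet(n)\to\Gamma_{\mathcal D}(n)$.
\end{corollary}

\begin{proof}
By property 3, the map of complexes $\Omega_nP_n$ takes values in $\Omega^{\geq n}$.
So $(P_n,-\Omega_nP_n)$ is a map of complexes to the kernel of the arrow above. This kernel is a
subcomplex of $\Gamma_{\mathcal D}(n)$.
\end{proof}

\subsection{The idea of the proof, and earlier work}

In \cite[Section 2.3]{G15} the map $P_n^k$ is written as a product of $k$ big periods.
Its compatibility with the differentials is checked by expanding a triple sum of entries of the
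period matrix and its inverse, dividing the sum into three cases, and following each case through
the positions of the tensor product. Property 3 takes a second expansion.
Later, Goncharov and Zhu \cite{GZ} obtained another construction of the big period map, and a cobar
model of Deligne cohomology, from an explicit description of the Hopf algebra $\cH_*$.

Our proof starts from the fact that a variation, once tensored with $\cO$, has two rational
structures. One comes from the local system and the other from the Hodge filtration.
A $\Q$-linear differential, applied in the first and written in the second, becomes a triangular
matrix of operators with square zero. The formula for the square of a matrix is the formula for the
coproduct, so the cobar differential appears at once. We need neither the expansions nor any
structure theorem for $\cH_*$.

The maps we obtain are Goncharov's; what is new is the proof. The use of Griffiths transversality
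in Step 3 below is also his \cite[Section 2.2]{G15}. Up to signs, the complex $E^\bullet$ of
Section \ref{proof} is the complex of noncommutative differential forms of Connes \cite{C85} and
Karoubi, which Karoubi used to compute cohomology with arbitrary coefficients \cite{K93}.
The device of acting on it by operators and evaluating at $1$ is used by Cuntz and Quillen
\cite[Section 1]{CQ} to construct its product. Identity (\ref{key}) is an instance of E.~Brown's
equation for a twisting cochain \cite{Br}. The proof relies on no result from these papers.

\paragraph{Organisation of the paper.}
Section \ref{background} contains the standard definitions. Section \ref{conj} proves the one lemma
we need, and Section \ref{proof} deduces Theorem \ref{main}.

\section{Period morphisms via conjugation}

All identities below are identities between maps of sheaves, so we work with germs at a point of $X$.
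In particular, local systems are constant.

\subsection{Framed Hodge-Tate variations and their periods}\label{background}

We follow \cite{BGSV}, \cite[Section 4]{G96} and \cite[Section 2]{G15}, with the conventions of
the last. We trivialise $\Q(p)$ by $(2\pi i)^p$.

\paragraph{1. Variations.}
A variation of $\Q$-Hodge-Tate structures $H$ consists of a local system $H_\Q$ of finite rank, an
increasing filtration $W$ of $H_\Q$ with jumps in even degrees, and a decreasing filtration $F$ of
$H_\cO:=H_\Q\otimes\cO$ by subbundles. For all $p$ one requires
$$
H_\cO=F^{-p}\oplus W_{-2p-2}H_\cO,\qquad (1\otimes d)F^{p}\subset F^{p-1}\otimes_\cO\Omega^1.
$$
The first condition is the Hodge-Tate condition, and the second is Griffiths transversality.

Put $V_p:={\rm gr}^W_{-2p}H_\Q$ and $V:=\bigoplus_pV_p$. By the first condition,
$F^{-p}\cap W_{-2p}H_\cO$ projects isomorphically onto $V_p\otimes\cO$. The inverses of these
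projections add up to an isomorphism, functorial in $H$:
\begin{equation}\label{S}
S:V\otimes\cO\stackrel{\sim}{\lra}H_\cO,\qquad F^{-p}=\bigoplus_{q\leq p}S(V_q\otimes\cO).
\end{equation}

\paragraph{2. Framings and the coproduct.}
A framing of weight $m>0$ is a pair of non-zero elements $v\in V_p$ and $f\in V_{p+m}^*$.
A framed variation $(f,H,v)$ is identified with its Tate twists, so one may assume $p=0$.
It is also identified with $(f',H',v')$ if some morphism $H\to H'$ takes $v$ to $v'$ and pulls $f'$
back to $f$. The classes $[f,H,v]$ for the equivalence relation so generated form $\cH_m$.
Addition is given by
$$
[f,H,v]+[f',H',v']=[f+f',H\oplus H',v+v'].
$$

Choose a homogeneous basis $\{v_\alpha\}$ of $V$, with dual basis $\{f^\alpha\}$, and write
$|\alpha|=p$ if $v_\alpha\in V_p$. For $|\alpha|>|\beta|$ put
$h_{\alpha\beta}:=[f^\alpha,H,v_\beta]\in\cH_{|\alpha|-|\beta|}$. Every element of $\cH_m$, $m>0$, has
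this form for some $H$ and some basis. The reduced coproduct is
\begin{equation}\label{coproduct}
\Delta'h_{\alpha\beta}=\sum_{|\alpha|>|\gamma|>|\beta|}h_{\alpha\gamma}\otimes h_{\gamma\beta}.
\end{equation}

\paragraph{3. The period matrix and the big period.}
Choose a splitting $s:V\to H_\Q$ of the weight filtration. The normalised period matrix is
$M:=S^{-1}s$, that is, $s(v_\beta)=\sum_\alpha S(v_\alpha)M_{\alpha\beta}$ with
$M_{\alpha\beta}\in\cO$. Put $N:=M^{-1}$. Both $s$ and $S$ induce the identity on ${\rm gr}^W$, so
\begin{equation}\label{unip}
M_{\alpha\alpha}=N_{\alpha\alpha}=1,\qquad
M_{\alpha\beta}=N_{\alpha\beta}=0\quad\mbox{if $\alpha\neq\beta$ and $|\alpha|\leq|\beta|$}.
\end{equation}
In weight one, the map $h_{\alpha\beta}\mapsto\exp(2\pi iM_{\alpha\beta})$ is the identification
$\cH_1=\cO^*_\Q$, and it serves as the big period map. In weight $n\geq2$ the big period map is
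\begin{equation}\label{big}
\cH_n\lra\cO^*_\Q\otimes\cO(n-2),\qquad
h_{\alpha\beta}\lms\sum_\gamma\exp(2\pi iM_{\alpha\gamma})\otimes2\pi iN_{\gamma\beta}
\otimes(2\pi i)^{\otimes(n-2)}.
\end{equation}
We do not assume that (\ref{big}) is independent of the choices. This will follow from the proof.

\subsection{Conjugating a differential by the period matrix}\label{conj}

Let $(K^\bullet,\partial)$ be a complex of sheaves of $\Q$-vector spaces whose terms are
$\cO$-modules. We assume no relation between $\partial$ and the multiplication by functions.

\begin{lemma}\label{lemma}
There is a canonical $\Q$-bilinear pairing $K^k\times\cH_{>0}\to K^{k+1}$, given for any variation,
basis and splitting by
\begin{equation}\label{action}
x\cdot h_{\alpha\beta}=\sum_\gamma\partial(xM_{\alpha\gamma})\,N_{\gamma\beta}.
\end{equation}
Extend it to a right action of the tensor algebra $T$ on $K^\bullet$. Then
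\begin{equation}\label{key}
\partial(x\cdot h)+(\partial x)\cdot h+x\cdot\Delta'h=0\qquad(x\in K^\bullet,\ h\in\cH_{>0}).
\end{equation}
\end{lemma}

\begin{proof}
For a variation $H$, the isomorphism $S$ gives identifications
$$
\Hom_\Q(V,K^\bullet)=\Hom_\cO(H_\cO,K^\bullet)=\Hom_\Q(H_\Q,K^\bullet).
$$
Composition with $\partial$ is an operator of square zero on the right-hand side. Let $\nabla$ be
the corresponding operator on the left-hand side. Write $xf$ for the map $u\mapsto f(u)x$ from $V$ to
$K^\bullet$, and set
$$
x\cdot[f,H,v]:=\bigl(\nabla(xf)\bigr)(v).
$$
The operator $\nabla$ involves no choices. It commutes with pull-back by morphisms of variations,
respects direct sums, and is unchanged by Tate twists. So the pairing is well defined and bilinear.

Regard $\xi\in\Hom_\Q(V,K^\bullet)$ as the row of its values on the $v_\alpha$. The values of the
corresponding map $H_\Q\to K^\bullet$ on the $s(v_\alpha)$ form the row $\xi M$. Hence
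$$
\nabla\xi=\partial(\xi M)\,M^{-1}.
$$
This gives (\ref{action}). By (\ref{unip}) it also gives
$$
\nabla(xf^\alpha)=(\partial x)f^\alpha+\sum_{|\gamma|<|\alpha|}(x\cdot h_{\alpha\gamma})f^\gamma.
$$
Apply $\nabla$ once more and take the coefficient of $f^\beta$, where $|\beta|<|\alpha|$.
Since $\nabla^2=0$, we get
$$
0=(\partial x)\cdot h_{\alpha\beta}+\partial(x\cdot h_{\alpha\beta})
+\sum_{|\alpha|>|\gamma|>|\beta|}(x\cdot h_{\alpha\gamma})\cdot h_{\gamma\beta}.
$$
By (\ref{coproduct}), this is (\ref{key}).
\end{proof}

\subsection{The period morphism and the proof of Theorem \ref{main}}\label{proof}

\paragraph{The exponential complexes in additive notation.}
For $k\geq0$ put $E^k:=(\cO/\Q)^{\otimes k}\otimes\cO$. It is an $\cO$-module through the last factor.
Write $[a_1|\dots|a_k]\,b$ for the class of $a_1\otimes\dots\otimes a_k\otimes b$, and omit $b$ if
$b=1$. Set
$$
\partial\bigl([a_1|\dots|a_k]\,b\bigr):=[a_1|\dots|a_k|b].
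$$
Since $1$ vanishes in $\cO/\Q$, we have $\partial[a_1|\dots|a_k]=0$. In particular $\partial1=0$ and
$\partial^2=0$.

Apply the isomorphism $\exp(2\pi i\,\cdot):\cO/\Q\to\cO^*_\Q$ to each $a_j$. For $k<n$, also replace
$b$ by $2\pi ib\otimes(2\pi i)^{\otimes(n-k-1)}$. This identifies the subcomplex
\begin{equation}\label{trunc}
E^0\lra E^1\lra\dots\lra E^{n-1}\lra(\cO/\Q)^{\otimes n}\otimes1
\end{equation}
of $E^\bullet$ with $\Q^\bullet_{\bf E}(n)$. The map $\Omega_n$ becomes the restriction of
$(2\pi i)^n\omega$, where
$$
\omega:E^\bullet\lra\Omega^\bullet,\qquad[a_1|\dots|a_k]\,b\lms b\;da_k\wedge\dots\wedge da_1.
$$
Note that $\omega$ is $\cO$-linear and that $\omega\partial=d\omega$.

\paragraph{Step 1. The map of complexes.}
Apply Lemma \ref{lemma} to $E^\bullet$, and act on $1\in E^0=\cO$:
$$
P:T\lra E^\bullet,\qquad P(w):=1\cdot w.
$$
We show that $\partial P=P\delta$ by induction on the degree. In degree zero both sides vanish.
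If $\partial P(w)=P(\delta w)$, then (\ref{key}) and (\ref{cobar}) give
$$
\partial P(w\otimes h)=\partial\bigl(P(w)\cdot h\bigr)
=-P(\delta w)\cdot h-P(w)\cdot\Delta'h=P\bigl(\delta(w\otimes h)\bigr).
$$

\paragraph{Step 2. The last and the first components.}
Let $h=h_{\alpha\beta}$ have weight one, with period $a:=M_{\alpha\beta}$. By (\ref{unip}), only
$\gamma=\beta$ and $\gamma=\alpha$ contribute to (\ref{action}), so
$x\cdot h=\partial(xa)+(\partial x)N_{\alpha\beta}$. In particular,
$[a_1|\dots|a_k]\cdot h=[a_1|\dots|a_k|a]$. Therefore, if $h_1,\dots,h_n\in\cH_1$ have periods
$a_1,\dots,a_n$, then
$$
P(h_1\otimes\dots\otimes h_n)=[a_1|\dots|a_n].
$$
So $P$ maps $\cH^\bullet(n)$ into the subcomplex (\ref{trunc}). We define
$P_n:\cH^\bullet(n)\to\Q^\bullet_{\bf E}(n)$ to be this restriction. The last formula is property 1.

Taking $x=1$ in (\ref{action}) gives
$P(h_{\alpha\beta})=\sum_\gamma[M_{\alpha\gamma}]\,N_{\gamma\beta}$. This is (\ref{big}) in additive
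notation, which proves property 2.

\paragraph{Step 3. The image in the de Rham complex.}
Let $T$ act on $(\Omega^\bullet,d)$ by Lemma \ref{lemma}. Formula (\ref{action}) involves only the
differential and the multiplication by functions, so $\omega$ commutes with the actions. Thus
$\omega P(w)=1\cdot w$, where the action is now computed in $\Omega^\bullet$.

Put $A:=(dM)M^{-1}$. For a form $\eta$, the Leibniz rule and the equality $(MN)_{\alpha\beta}=0$
turn (\ref{action}) into
$$
\eta\cdot h_{\alpha\beta}=A_{\alpha\beta}\wedge\eta.
$$
Since $S=sM^{-1}$, the sections $s(v_\gamma)$ are flat, and $M\,d(M^{-1})=-A$, we have
$$
(1\otimes d)S(v_\beta)=-\sum_\alpha S(v_\alpha)\otimes A_{\alpha\beta}.
$$
Now $S(v_\beta)\in F^{-|\beta|}$, so Griffiths transversality and (\ref{S}) give $A_{\alpha\beta}=0$
whenever $|\alpha|-|\beta|\geq2$. In other words, $\cH_m$ acts on $\Omega^\bullet$ by zero for
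$m\geq2$.

If $h_1,\dots,h_k$ are homogeneous of total weight $n>k$, then one of them has weight at least two.
Hence $\omega P(h_1\otimes\dots\otimes h_k)=0$. This is property 3, and the proof of
Theorem \ref{main} is complete. \qed

\paragraph{Explicit formulas.}
On $E^\bullet$ the action (\ref{action}) reads
$$
\bigl([a_1|\dots|a_k]\,b\bigr)\cdot h_{\alpha\beta}
=\sum_\gamma[a_1|\dots|a_k|\,bM_{\alpha\gamma}]\,N_{\gamma\beta}.
$$
So $P(h_1\otimes\dots\otimes h_k)$ is obtained by writing the tensors
$\sum_\gamma M_{\alpha\gamma}\otimes N_{\gamma\beta}$ of $h_1,\dots,h_k$ in a row, and multiplying the
second factor of each by the first factor of the next. This is how $P_n^k$ is defined in
\cite[Section 2.3]{G15}. Thus the two constructions agree in every degree. The formula also shows
that $P_n$ commutes with pull-back by holomorphic maps.

\paragraph{Example: $n=2$.}
The variation attached to the dilogarithm has a basis $v_p\in V_p$, $p=0,1,2$, in which
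$$
M=\begin{pmatrix}1&0&0\\ a&1&0\\ c&b&1\end{pmatrix},\qquad
a=\frac{\log(1-z)}{2\pi i},\quad b=\frac{\log z}{2\pi i},\quad c=-\frac{{\rm Li}_2(z)}{(2\pi i)^2}.
$$
Then $P(h_{20})=[c]-[b]\,a$, which is (\ref{bloch}). Step 1 says that
$\partial P(h_{20})=-[b|a]=-P(h_{21}\otimes h_{10})$. Step 3 says that $dc=a\,db$, which is the
differential equation of the dilogarithm.

\begin{thebibliography}{BGSV}

\bibitem[BGSV]{BGSV} A.~A.~Beilinson, A.~B.~Goncharov, V.~V.~Schechtman, A.~N.~Varchenko,
{\it Aomoto dilogarithms, mixed Hodge structures and motivic cohomology of pairs of triangles on the
plane}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, 135--172.

\bibitem[B78]{B78} S.~Bloch, {\it Higher regulators, algebraic $K$-theory, and zeta functions of
elliptic curves} (Irvine lectures, 1978), CRM Monograph Series 11, Amer. Math. Soc., 2000.

\bibitem[Br]{Br} E.~H.~Brown, Jr., {\it Twisted tensor products, I}, Ann. of Math. 69 (1959), 223--246.

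\bibitem[C85]{C85} A.~Connes, {\it Non-commutative differential geometry},
Publ. Math. IH\'ES 62 (1985), 41--144.

\bibitem[CQ]{CQ} J.~Cuntz, D.~Quillen, {\it Algebra extensions and nonsingularity},
J. Amer. Math. Soc. 8 (1995), 251--289.

\bibitem[G96]{G96} A.~B.~Goncharov, {\it Volumes of hyperbolic manifolds and mixed Tate motives},
J. Amer. Math. Soc. 12 (1999), 569--618.

\bibitem[G15]{G15} A.~B.~Goncharov, {\it Exponential complexes, period morphisms, and characteristic
classes}, arXiv:1510.07270.

\bibitem[GZ]{GZ} A.~B.~Goncharov, G.~Zhu, {\it The Galois group of the category of mixed Hodge-Tate
structures}, arXiv:1705.08175.

\bibitem[K93]{K93} M.~Karoubi, {\it Formes diff\'erentielles non commutatives et cohomologie \`a
coefficients arbitraires}, C. R. Acad. Sci. Paris S\'er. I Math. 316 (1993), 833--836.

\end{thebibliography}

\end{document}
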